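\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\Ha}{\mathcal H}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dv}{div}

\title[Steklov eigenvalues, diameter constraint, no convexity]{Maximization of the Steklov eigenvalues with a diameter constraint: optimal domains without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets of given diameter that maximize the $k$-th Steklov eigenvalue, without assuming convexity. For every $k$ and in every dimension, we prove that a maximizer exists among open sets of finite perimeter with connected closure. In the plane, every maximizer is a Jordan domain bounded by two real analytic arcs, which form corners at the two ends of its unique diameter, and it satisfies $\sigma_{k-1}<\sigma_k=\sigma_{k+1}$. No regularity is assumed a priori. In dimension at least three, a maximizer is never Lipschitz near an end of a diameter, and the problem has no solution among Lipschitz domains.
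\end{abstract}

\maketitle

\section{Introduction}

A basic problem of spectral geometry is to find how large an eigenvalue of the Laplacian can be once a geometric quantity of the domain is prescribed. When the optimal shape is not a ball, one first has to know whether it exists and how regular it is. We refer to \cite{H} for this subject in general and to \cite{CGGS} for the Steklov problem, which is our concern here.

By a Lipschitz domain we mean a bounded connected open set $\Om\subset\re^d$, $d\ge2$, which is locally the subgraph of a Lipschitz function. On such a domain, the problem
\[
\Delta u=0\ \text{ in }\Om,\qquad \frac{\p u}{\p n}=\sigma u\ \text{ on }\p\Om
\]
has eigenvalues $0=\sigma_0(\Om)<\sigma_1(\Om)\le\sigma_2(\Om)\le\dots$, given by
\begin{equation}\label{minmax}
\sigma_k(\Om)=\inf_{\dim S=k+1}\ \sup_{u\in S\setminus\{0\}}\frac{\int_\Om|\nabla u|^2}{\int_{\p^*\Om}u^2}.
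\end{equation}
Here $S$ runs over the spaces of Lipschitz functions on $\re^d$, $\p^*\Om$ is the reduced boundary, and the quotient is $+\infty$ if its denominator vanishes. In the spirit of \cite{BBG}, we take \eqref{minmax} as the definition of $\sigma_k$ for any bounded set of finite perimeter.

Let $D(\Om)$ be the diameter of $\Om$. By scaling, maximizing $\sigma_k$ at fixed diameter amounts to maximizing $D\sigma_k$. Some connectedness is needed for this product to be bounded. For $k\ge1$ we consider
\begin{equation}\label{pb}
M_k=\sup_{\Om\in\A_d}D(\Om)\sigma_k(\Om),
\end{equation}
where $\A_d$ is the class of nonempty bounded open sets of finite perimeter in $\re^d$ whose closure is connected. It contains all Lipschitz domains.

The ball maximizes $\sigma_1$ at fixed volume (Brock \cite{Bro}). It also does so at fixed perimeter among simply connected plane domains (Weinstock \cite{W}) and among convex sets (Bucur, Ferone, Nitsch and Trombetti \cite{BFNT}). For higher eigenvalues, Bogosel, Bucur and Giacomini \cite{BBG} found relaxed maximizers at fixed volume. They also proved that $D\sigma_k\le C(d)k^{1+2/d}$ on Lipschitz domains, a bound recently improved to $C(d)k$ by Gu and Wan \cite{GW}.

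The optimal shapes for the diameter constraint were studied by Al Sayed, Bogosel, Henrot and Nacry \cite{ABHN}. They proved that a maximizer exists among \emph{convex} sets, that the ball is not a maximizer, and that a plane maximizer has a multiple eigenvalue if it is regular enough. Existence without convexity was left open, even for simply connected plane domains \cite[Remark 2.3]{ABHN}, and so was regularity. We are not aware of later progress on these questions. We prove the following, for every $k\geq1$.
\begin{enumerate}
\item Problem \eqref{pb} has a solution in every dimension (Theorem \ref{exist}).
\item If $d=2$, every solution is, up to a null set, a Lipschitz Jordan domain (Theorem \ref{lip}). Its diameter is attained by exactly one pair of points. Its boundary has corners at these two points and is real analytic elsewhere, and $\sigma_{k-1}<\sigma_k=\sigma_{k+1}$ (Theorems \ref{mult} and \ref{analytic}).
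\item If $d\ge3$, no solution is Lipschitz near an end of a diameter, and the supremum of $D\sigma_k$ over Lipschitz domains is not attained (Theorem \ref{spike}).
\end{enumerate}
Thus the problem has a solution among Lipschitz domains if and only if $d=2$.

Convexity is replaced by the following fact. If $\sigma_k(\Om)=1$, a minimizer of perimeter plus twice the volume among the supersets of $\Om$ still satisfies $\sigma_k\ge1$. In the plane this gives a lower bound on the curvature, which is strong enough to exclude necks and cusps. Hulls of this type go back to Bassanezi and Tamanini \cite{BT}. Outward minimizing sets were used for Dirichlet eigenvalues by De Philippis and Velichkov \cite{DPV}, and recently for the first Robin eigenvalue with negative parameter in \cite{Rob}.

Section \ref{secexi} contains the existence theorem, the Lipschitz regularity in the plane and the optimality conditions. Section \ref{secqua} treats the qualitative properties. In Section \ref{secnum} we compare our results with the computations of \cite{ABHN} and say what remains open.

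\section{Existence, optimality conditions}\label{secexi}

\subsection{Existence}
We use the standard facts on sets of finite perimeter as in \cite{Ma}. We write $P(E;A)$ for the perimeter of $E$ in $A$ and $E^{(1)}$ for the set of points of density one. The \emph{support} of $E$ is that of the measure $1_E\,dx$. For a bounded set $E$ of finite perimeter and a Lipschitz function $u$, put
\[
Q_E(u)=\int_E|\nabla u|^2-\int_{\p^*E}u^2 .
\]
Let $N(E)$ be the index of $Q_E$, that is, the largest dimension of a space on which $Q_E$ is negative definite. By mollification, one may use smooth functions only. If $N(E)$ is finite, the $Q_E$-orthogonal complement of a maximal negative space has codimension $N(E)$, and $Q_E\ge0$ on it.

By \eqref{minmax}, $\sigma_k(E)\ge1$ if and only if $N(E)\le k$. Hence, by scaling,
\begin{equation}\label{pb2}
M_k=\sup\{D(\Om):\Om\in\A_d,\ N(\Om)\le k\}.
\end{equation}
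The solutions of \eqref{pb2} are the solutions of \eqref{pb} with $\sigma_k=1$. We call them \emph{normalized maximizers}.

The first lemma adapts arguments of \cite[Section 4]{BBG} and \cite[Section 4]{GW} to our class.

\begin{lemma}\label{apriori}
Let $\Om\in\A_d$ with $N(\Om)\le k$. Then $D(\Om)\le C(d)k$, and
\begin{equation}\label{dens}
|\Om\cap B_r(x)|\ge c(d,k)\,r^{2d}\qquad\text{for }x\in\overline\Om,\quad 0<r\le\min\{1,D(\Om)/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Call an open set \emph{good} if $Q_\Om(u)\ge0$ for every $u$ vanishing outside it. Among $k+1$ disjoint open sets, at least one is good. If $B_t(y)$ is good and $s<t$, a radial cut-off function gives
\begin{equation}\label{cacc}
P(\Om;B_s(y))\le(t-s)^{-2}|\Om\cap B_t(y)|.
\end{equation}
We claim that there is $\ep=\ep(d)\in(0,2^{-d-1}|B_1|)$ such that
\begin{equation}\label{dg}
|\Om\cap B_\rho(y)|>\ep\min\{\rho^d,\rho^{2d}\}\quad\text{if $y\in\overline\Om$ and $B_\rho(y)$ is good.}
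\end{equation}
Suppose that \eqref{dg} fails. Put $r_j=(1+2^{-j})\rho/2$ and $m_j=\rho^{-2d}|\Om\cap B_{r_j}(y)|$. The set $\Om$ fills at most half of each $B_{r_j}(y)$, so the relative isoperimetric inequality and \eqref{cacc} give $m_{j+1}\le(C4^jm_j)^{d/(d-1)}$. As $m_0\le\ep$, we get $m_j\to0$ if $\ep$ is small. This contradicts $y\in\overline\Om$.

To prove \eqref{dens}, let $\rho=r/(2k+1)$. By connectedness there are $y_0,\dots,y_k\in\overline\Om$ with $|y_j-x|=2j\rho$. The balls $B_\rho(y_j)$ are disjoint and contained in $B_r(x)$, and \eqref{dg} applies to one of them.

Finally, let $\rho=D(\Om)/(4k+4)$ and assume that $\rho\ge1$. One of the $k+1$ slabs of width $4\rho$ that cut a diameter orthogonally into equal parts is good. Its middle hyperplane meets $\overline\Om$. By \eqref{dg} and continuity, this hyperplane contains a point $z$ with $|\Om\cap B_\rho(z)|=\ep\rho^d$. The relative isoperimetric inequality and \eqref{cacc} give $c\rho^{d-1}\le P(\Om;B_\rho(z))\le C\rho^{d-2}$, so $\rho\le C(d)$.
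\end{proof}

Set $J(F)=P(F)+2|F|$, and let $\Om$ be a bounded set of finite perimeter with $|\Om|>0$. Intersecting a set with a ball does not increase its perimeter. Hence $J$ has a minimizer $E$ among the sets containing $\Om$ up to a null set, and $E$ lies in every ball containing $\Om$. We choose the representative $E=E^{(1)}$ and call it a \emph{hull} of $\Om$. It is \emph{outward minimizing}: $J(E)\le J(F)$ whenever $F\supset E$. Taking $F=E\cup A$, with $A$ a bounded Lipschitz open set, gives
\begin{equation}\label{out}
P(E;A)\le\Ha^{d-1}(\p A\setminus E)+2|A\setminus E| .
\end{equation}

\begin{lemma}\label{hull}
Let $E$ be a hull of $\Om$.
\begin{enumerate}
\item[(a)] For every Lipschitz function $u$,
\begin{equation}\label{mono}
Q_E(u)\ge Q_\Om(u)+\frac12\int_{E\setminus\Om}|\nabla u|^2 .
\end{equation}
In particular, $N(E)\le N(\Om)$.
\item[(b)] There is $c=c(d)>0$ such that $|B_r(x)\setminus E|\ge cr^d$ for $x\notin E$ and $r\le c$. The set $E$ is open.
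\item[(c)] If the support of $\Om$ is connected, then $E\in\A_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $u\in C_c^\infty(\re^d)$. For almost every $t>0$, the set $A_t=\{u^2>t\}$ is smooth and its boundary meets $\p^*E\cup\p^*\Om$ in an $\Ha^{d-1}$-null set. Comparing $E$ with $(E\setminus A_t)\cup(\Om\cap A_t)$, we obtain
\[
P(E;A_t)+2|A_t\cap E\setminus\Om|\le P(\Om;A_t)+\Ha^{d-1}(\p A_t\cap E\setminus\Om^{(1)}).
\]
We integrate in $t$ and use the coarea formula:
\[
\int_{\p^*E}u^2+2\int_{E\setminus\Om}u^2\le\int_{\p^*\Om}u^2+\int_{E\setminus\Om}2|u||\nabla u| .
\]
Since $2|u||\nabla u|\le2u^2+\frac12|\nabla u|^2$, this yields \eqref{mono}.

(b) If $x\notin E$, then $m(r)=|B_r(x)\setminus E|$ is positive for all $r>0$. For almost every $r$, the isoperimetric inequality and \eqref{out} give
\[
c\,m^{(d-1)/d}\le P(E;B_r(x))+m'\le2m'+2m .
\]
For small $r$ the last term is absorbed on the left, and the estimate follows by integration. It persists at limit points of $\re^d\setminus E$, so these points do not have density one. Thus $E$ is open.

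(c) Suppose that $\overline E$ is the disjoint union of two nonempty compact sets. One of them contains the support of $\Om$, and removing the other one decreases $J$, which is impossible.
\end{proof}

\begin{theorem}\label{exist}
For all $d\ge2$ and $k\ge1$, problem \eqref{pb} has a solution.
\end{theorem}

\begin{proof}
By Lemma \ref{apriori}, $M_k$ is finite. By Lemma \ref{hull}, there is a maximizing sequence $(E_n)$ for \eqref{pb2} made of hulls, and we may translate them into a fixed ball $B$. Then $P(E_n)\le J(B)$. Along a subsequence, $E_n\to E$ in $L^1$ and $\overline{E_n}\to K$ in the Hausdorff metric. The compact set $K$ is connected and has diameter $M_k$. It contains the support of $E$, and by \eqref{dens} it is equal to it.

Lower semicontinuity of the perimeter gives $\limsup Q_{E_n}(u)\le Q_E(u)$ for each $u$. On a given finite-dimensional space the forms $Q_{E_n}$ are bounded. So if $Q_E$ is negative definite on this space, the same is true of some $Q_{E_n}$. Therefore $N(E)\le k$. A hull of $E$ belongs to $\A_d$, has index at most $k$, and has diameter at least $M_k$.
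\end{proof}

\begin{lemma}\label{gap}
We have $M_{j+l}\ge M_j+M_l$ for $j,l\ge1$. Every solution of \eqref{pb} satisfies $\sigma_{k-1}<\sigma_k$.
\end{lemma}

\begin{proof}
Place normalized maximizers $\Om_1$ and $\Om_2$, for the indices $j$ and $l$, so that two of their diameters lie end to end on a line. Their closures meet at one point. Hence $\Om_1\cup\Om_2\in\A_d$ and $Q_{\Om_1\cup\Om_2}=Q_{\Om_1}+Q_{\Om_2}$, a form of index at most $j+l$. This proves the first assertion. It implies $M_{k-1}<M_k$ (with $M_0=0$), and the second assertion follows.
\end{proof}

\subsection{Lipschitz regularity in the plane}

\begin{theorem}\label{lip}
Let $d=2$. Every solution of \eqref{pb} coincides, up to a null set, with a Lipschitz domain bounded by a Jordan curve.
\end{theorem}

\begin{proof}
Let $\Om$ be a normalized maximizer and let $E$ be a hull of $\Om$. Then $E\in\A_2$ and $N(E)\le k$.

{\bf Step 1.} We show that $\Ha^1(\p E\setminus\p^*E)=0$. At $\Ha^1$-almost every point $x\notin\p^*E$ we have $P(E;B_r(x))=o(r)$ as $r\to0$. So it is enough to exclude this at a point $x\in\p E$.

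Assume that it holds there. The relative isoperimetric inequality and Lemma \ref{hull}(b) give $|E\cap B_r(x)|=o(r^2)$. We slice $E$ by the circles $\p B_t(x)$. For all $t\in(r/2,r)$ outside a set of measure $o(r)$, the circle does not meet $\p^*E$, and then it lies almost entirely inside or almost entirely outside $E$. By the volume estimate, the first case occurs only for a set of $t$ of measure $o(r)$. So for small $r$, the radii $t\in(r/2,r)$ with $\Ha^1(E\cap\p B_t(x))=0$ form a set of positive measure. Letting the radial derivative vanish off this set, we build a Lipschitz function $u_r$, equal to $1$ on $B_{r/2}(x)$ and to $0$ outside $B_r(x)$, with $\nabla u_r=0$ almost everywhere in $E$.

The function $u_r-u_{r/4}$ equals $1$ on the annulus $B_{r/2}(x)\setminus \overline B_{r/4}(x)$. For small $r$, the set $E$ meets this annulus, because $\overline E$ is connected, and does not fill it. Thus $E$ has positive perimeter there, and $Q_E(u_r-u_{r/4})<0$. Taking $r=16^{-j}$ gives infinitely many such functions with disjoint supports, which contradicts $N(E)\le k$.

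{\bf Step 2.} We approximate $E$ from outside. By a theorem of Schmidt \cite{Sch}, if $O$ is a bounded open set with $\Ha^1(\p O)=P(O)<\infty$, there are smooth open sets $O_n\Subset O$ such that $P(O_n)\to P(O)$ and $O\setminus O_n$ lies within distance $1/n$ of $\p O$. By Step 1 this applies to $O=B\setminus\overline E$, where $B$ is a large disk. Let $\omega_n$ be the component of $\re^2\setminus\overline{O_n}$ that contains $\overline E$. Then $\omega_n$ is smooth and connected, and $\omega_n\to E$ in $L^1$. By lower semicontinuity, $O_n$ has perimeter at least $P(B)-o(1)$ near $\p B$, so $P(\omega_n)\to P(E)$. Consequently $Q_{\omega_n}(u)\to Q_E(u)$ for every $u$.

Let $E_n$ be a hull of $\omega_n$. Extend the normal of $\omega_n$ to a smooth field of norm at most one. The divergence theorem gives $P(\omega_n)\le P(\omega_n\cap F)+\Lambda_n|\omega_n\setminus F|$ for all $F$, with some constant $\Lambda_n$. Combining this with $J(E_n)\le J(F\cup\omega_n)$ and $P(F\cup\omega_n)+P(F\cap\omega_n)\le P(F)+P(\omega_n)$, we get
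\[
P(E_n)\le P(F)+(\Lambda_n+2)|E_n\triangle F|\quad\text{for all }F.
\]
A plane set with this property has $C^1$ boundary \cite[Theorems 21.8 and 28.1]{Ma}. By Lemma \ref{hull}(c), $E_n$ is connected.

Let $G_n$ be the $C^1$ Jordan domain obtained by filling the holes of $E_n$. Filling a hole adds its Dirichlet integral to the form and removes a boundary term, so
\begin{equation}\label{mono2}
Q_{G_n}(u)\ge Q_{\omega_n}(u)+\frac12\int_{G_n\setminus\omega_n}|\nabla u|^2 .
\end{equation}
If $F\supset G_n$, removing the holes of $E_n$ from $F$ changes $J$ by the same amount as removing them from $G_n$. So $G_n$ is still outward minimizing, and it satisfies \eqref{out}.

{\bf Step 3.} We pass to the limit. Let $\gamma_n:\re\to\mathbb C$ be a positively oriented arclength parametrization of $\p G_n$, with period $\ell_n$, and write $\gamma_n'=e^{i\theta_n}$ with $\theta_n$ continuous and $\theta_n(0)\in[0,2\pi)$. Where $G_n$ is the subgraph of a function $g$, upward variations of $g$ give $(g'/\sqrt{1+g'^2})'\le2$ in the sense of distributions. This means that $\theta_n(s)+2s$ is nondecreasing. Moreover $\theta_n(s+\ell_n)=\theta_n(s)+2\pi$ and $2D(E)\le\ell_n\le J(B)$.

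By Helly's theorem, along a subsequence, $\ell_n\to\ell$, $\theta_n\to\theta$ pointwise and $\gamma_n\to\gamma$ locally uniformly. The curve $\gamma$ is $\ell$-periodic, $\gamma'=e^{i\theta}$ almost everywhere, and
\begin{equation}\label{curv}
s\mapsto\theta(s)+2s\quad\text{is nondecreasing.}
\end{equation}
Let $\Gamma$ be the image of $\gamma$, $w$ its winding number, and $\mu$ the image under $\gamma$ of the Lebesgue measure on $[0,\ell]$. At each point outside $\Gamma$ we have $1_{G_n}=w$ for large $n$. So $w\in\{0,1\}$ and $w\ge1_\Om$ almost everywhere. From \eqref{mono} and \eqref{mono2} we get
\begin{equation}\label{mono3}
Q_\infty(u):=\int w|\nabla u|^2-\int u^2d\mu\ \ge\ Q_\Om(u)+\frac12\int(w-1_\Om)|\nabla u|^2 .
\end{equation}
In particular, $Q_\infty$ has index at most $k$. From \eqref{out} and Fatou's lemma we get, for every open polygon $A$,
\begin{equation}\label{out2}
\mu(A)\le\Ha^1(\p A\setminus W)+2|A|,\qquad W=\{z\notin\Gamma:w(z)=1\}.
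\end{equation}

Fix a point of $\Gamma$ and take it as the origin. By \eqref{curv}, $\gamma'$ has one-sided limits everywhere. Hence $\gamma$ passes through $0$ a finite number $p\ge1$ of times in a period. Near $0$ it consists of $p$ incoming and $p$ outgoing branches, each tangent to a ray issued from $0$. These rays, some of which may coincide, cut the plane into open sectors. In a closed subsector of one of these sectors, $w$ is constant near $0$. We call the sector \emph{full} or \emph{empty} according to whether this constant is $1$ or $0$.

{\bf Step 4.} No ray has an empty sector on both sides. Suppose that the positive $x$-axis is such a ray. For small $\eta$, and then small $\delta$, the part of $\gamma$ in $\Sigma=\{0<x<\delta,\ |y|<2\eta x\}$ consists of Lipschitz graphs $y=g_j(x)$ with $|g_j(x)|\le\eta x$, and $w=0$ in $\Sigma\cap\{|y|>\eta x\}$. Put $\ep_j=1$ for an incoming branch and $\ep_j=-1$ for an outgoing one. The jump rule for winding numbers gives
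\[
w(x,y)=\sum_j\ep_j1_{\{y<g_j(x)\}}\quad\text{almost everywhere in }\Sigma .
\]
In particular $\sum\ep_j=0$, so the number of graphs is $2m$ with $m\ge1$.

By \eqref{curv}, $\ep_j\arctan g_j'\le2s$, where $s$ is the arclength from $0$. For small $\delta$ this gives $\ep_jg_j'\le3x$, and therefore
\[
\int_{-2\eta x}^{2\eta x}w(x,y)\,dy=\sum_j\ep_jg_j(x)\le3mx^2 .
\]
Let $\phi(x)=x^{-1/2}\sin(\frac12\log x)$ between two consecutive zeros in $(0,\delta)$, and $\phi=0$ elsewhere. Then $\int x^2\phi'^2=\frac12\int\phi^2$. The function $u=\phi(x)\min\{1,(2-|y|/(\eta x))_+\}$ satisfies
\[
Q_\infty(u)\le3m\int x^2\phi'^2-2m\int\phi^2=-\frac m2\int\phi^2<0 .
\]
There are infinitely many such functions, and they are mutually orthogonal for $Q_\infty$. This is a contradiction. (The mechanism is the one that creates essential spectrum at a quadratic cusp, see \cite{NT}.)

{\bf Step 5.} The curve $\gamma$ bounds a Lipschitz domain. Let $\mu_0$ be the sum of the length measures on the $2p$ tangent rays, and let $C$ be the union of the full sectors. Apply \eqref{out2} to $rA$, divide by $r$ and let $r\to0$. We find
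\begin{equation}\label{out3}
\mu_0(A)\le\Ha^1(\p A\setminus C).
\end{equation}
First take for $A$ a thin rectangle around a segment of a ray. We see that the number of branches tangent to this ray is at most the number of its empty sides. By Step 4, each ray therefore carries exactly one branch, and separates a full sector from an empty one. So there are $2p$ distinct rays and $p$ sectors of each kind.

Suppose that an empty sector has angle $\beta<\pi$. Take for $A$ a triangle with a vertex at $0$, two sides in the adjacent full sectors, and the third side crossing both rays of the empty sector at distance $1$ from $0$. Then \eqref{out3} reads $2\le2\sin(\beta/2)$, which is false. Thus every empty sector has angle at least $\pi$. Since the full sectors have positive angles, $p=1$.

We have shown that $\gamma$ is a Jordan curve and that its two one-sided derivatives are never opposite. Near each point $\gamma(s)$, it is then a Lipschitz graph over the direction $\gamma'(s^-)+\gamma'(s^+)$. So it bounds a Lipschitz domain $G$, with $w=1_G$ and $Q_\infty=Q_G$.

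{\bf Step 6.} We have $N(G)\le k$ and $|\Om\setminus G|=0$. So $G$ is a normalized maximizer. Let $S$ be the span of its first $k+1$ eigenfunctions, on which $Q_G\le0$. Suppose that $|G\setminus\Om|>0$. The gradient of a nonconstant harmonic function vanishes only on a null set, and $Q_G(1)<0$. Hence the form
\[
Q_G(u)-\frac12\int_{G\setminus\Om}|\nabla u|^2
\]
is negative definite on $S$. By density in $H^1(G)$, it is negative definite on a space of smooth functions of dimension $k+1$. By \eqref{mono3} so is $Q_\Om$, a contradiction.
\end{proof}

From now on, we identify a plane maximizer with this Lipschitz domain. In particular, in the plane, $M_k$ is also the maximum of $D\sigma_k$ over Lipschitz domains, and the maximizers are the same.

\begin{remark}\label{strict}
The union used in the proof of Lemma \ref{gap} is not a Jordan domain, even up to a null set. Hence $M_{j+l}>M_j+M_l$ when $d=2$.
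\end{remark}

\subsection{Optimality conditions}
Let $\Om\subset\re^d$ be a Lipschitz domain with $\sigma_k(\Om)=1$, and let $\mathcal E$ be the corresponding eigenspace. Fix $a,b\in\p\Om$ with $|b-a|=D(\Om)$, and set $e=(b-a)/D(\Om)$. For $V\in C_c^\infty(\re^d;\re^d)$, put $\Om_t=(I+tV)(\Om)$, $\lambda_V=e\cdot(V(b)-V(a))/D(\Om)$ and
\[
L_V(u)=\int_\Om\big(|\nabla u|^2\dv V-2\nabla u\cdot DV\,\nabla u\big)+\int_{\p\Om}u^2(\lambda_V-\dv_\tau V),
\]
where $\dv_\tau$ is the tangential divergence.

\begin{lemma}\label{var}
If $L_V$ is positive definite on $\mathcal E$, then $D(\Om_t)\sigma_k(\Om_t)>D(\Om)\sigma_k(\Om)$ for small $t>0$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $L(u)=L_V(u)-\eta\int_{\p\Om}u^2$ is still positive definite on $\mathcal E$, and put $s_t=1-t(\lambda_V-\eta)$. Pulled back to $\Om$, the form $\int_{\Om_t}|\nabla u|^2-s_t\int_{\p\Om_t}u^2$ becomes
\begin{equation}\label{pull}
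Q_\Om(u)+tL(u)+O(t^2)\|u\|^2,
\end{equation}
where $\|\cdot\|$ is the norm of $H^1(\Om)$. Consider the functions $u$ that are orthogonal in $L^2(\p\Om)$ to the eigenfunctions with eigenvalue less than $1$. They form a space of codimension at most $k$. Write $u=v+z$, with $v\in\mathcal E$ and $z$ orthogonal to $\mathcal E$ in $L^2(\p\Om)$. Then $Q_\Om(u)=Q_\Om(z)\ge c\|z\|^2$ and $L(u)\ge c\|v\|^2-C\|z\|^2$. So \eqref{pull} is nonnegative on this space for small $t>0$, and $\sigma_k(\Om_t)\ge s_t$. It remains to note that $D(\Om_t)\ge(1+t\lambda_V)D(\Om)$.
\end{proof}

We now take $d=2$ and identify $\re^2$ with $\mathbb C$. We denote by $s$ the arclength on $\p\Om$, by $\tau$ the positively oriented unit tangent, and by $n=-i\tau$ the outer normal.

We will use the following theorem of Jerison and Kenig \cite{JK} (see also \cite{V}). If $u\in H^1(\Om)$ is harmonic in a Lipschitz domain and has Neumann data in $L^2(\p\Om)$, then the nontangential maximal function of $\nabla u$ is in $L^2(\p\Om)$, the trace of $u$ is in $H^1(\p\Om)$, and $\nabla u$ has the nontangential limit $u_\tau\tau+u_nn$ almost everywhere. This applies to Steklov eigenfunctions, whose traces are therefore continuous.

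\begin{proposition}\label{EL}
Let $\Om$ be a normalized plane maximizer. There is a nonzero vector $U=(u_1,\dots,u_m)$ of elements of $\mathcal E$ such that, in the sense of distributions on $\p\Om$,
\begin{equation}\label{el}
\frac{d}{ds}\big(|U|^2\tau\big)=2(U\cdot U_\tau)\,\tau-\big(|U_\tau|^2-|U|^2\big)\,n+e\,(\delta_a-\delta_b).
\end{equation}
\end{proposition}

\begin{proof}
We use the separation argument familiar from the theory of extremal metrics \cite{Na,FS}. By Lemma \ref{var}, the vector space of the forms $L_V|_{\mathcal E}$ does not meet the open cone of positive definite forms. So some nonzero linear functional vanishes on this space and is nonnegative on the cone. Such a functional can be written $L\mapsto\sum_iL(u_i)$ with $u_i\in\mathcal E$. We normalize $U$ by $\int_{\p\Om}|U|^2=D(\Om)$ and put $T=|\nabla U|^2I-2\sum_i\nabla u_i\otimes\nabla u_i$. For every $V$ we then have
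\[
\int_\Om T:DV-\int_{\p\Om}|U|^2\,\tau\cdot\frac{dV}{ds}+e\cdot(V(b)-V(a))=0 .
\]
The field $T$ is divergence free, and its nontangential maximal function is integrable. Hence the first term equals $\int_{\p\Om}Tn\cdot V$. Since $U_n=U$, we have $Tn=(|U_\tau|^2-|U|^2)n-2(U\cdot U_\tau)\tau$. In a chart where $\p\Om$ is a graph, $V$ restricts to an arbitrary test function of the abscissa, and \eqref{el} follows.
\end{proof}

\section{Qualitative properties}\label{secqua}

\subsection{Case of regular domains}
It is shown in \cite{ABHN} that the ball is not a maximizer. The same is true of every smooth domain, with or without the convexity constraint.

\begin{proposition}\label{smooth}
Let $d\ge2$. No domain of class $C^2$ maximizes $D\sigma_k$ among Lipschitz domains, and no convex domain of class $C^2$ maximizes it among convex domains.
\end{proposition}

\begin{proof}
Normalize $\sigma_k(\Om)=1$ and take $V=\chi((x-b)/r)\,e$, where $\chi$ is a cut-off function with $\chi(0)=1$. For small $r$ we have $\lambda_V=1/D(\Om)$. The eigenfunctions belong to $C^1(\overline\Om)$. Integrating the term $u^2\dv_\tau V$ by parts on $\p\Om$, we get $L_V(u)=(\lambda_V+O(r^{d-1}))\int_{\p\Om}u^2$ on $\mathcal E$. So Lemma \ref{var} applies for small $r$.

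Since $\Om\subset B_{D(\Om)}(a)$, the principal curvatures at $b$ are positive. For small $r$ they are positive on the support of $V$. So if $\Om$ is convex, then $\Om_t$ is convex for small $t$.
\end{proof}

In particular, maximizers never satisfy the $C^3$ hypothesis of the multiplicity theorem \cite[Theorem 3.3]{ABHN}; only its piecewise version \cite[Remark 3.5]{ABHN} can apply. In higher dimensions even Lipschitz regularity is impossible, because a thin spike can be added at a negligible cost.

\begin{theorem}\label{spike}
Let $d\ge3$ and let $\Om\in\A_d$ satisfy $\sigma_k(\Om)>0$. Assume that $\Om$ is the subgraph of a Lipschitz function near an end $b$ of a diameter. Then $D\sigma_k$ can be strictly increased by modifying this function in an arbitrarily small neighbourhood of $b$, keeping it Lipschitz.

Consequently, no solution of \eqref{pb} is Lipschitz near an end of a diameter, and $D\sigma_k$ has no maximum over Lipschitz domains.
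\end{theorem}

\begin{proof}
Normalize $\sigma_k(\Om)=1$, and let $a$ be the other end of the diameter. Choose coordinates such that $b=0$ and $\Om=\{x_d<g(x')\}$ in a cylinder $\mathcal C$ centred at $0$, where $\Om\cap\mathcal C$ is a Lipschitz domain. Near $0$, an open cone with axis $-e_d$ lies in $\Om\subset B_{D(\Om)}(a)$. This forces $e_d\cdot(b-a)>0$.

Let $\ell>0$ be small and $\ep=K\ell^2$, where the constant $K$ is chosen below. Let $\Om_\ell$ be obtained from $\Om$ by replacing $g$ with $g+h$, where
\[
h(x')=\ell\min\{1,(2-|x'|/\ep)_+\}.
\]
As $\ell e_d\in\overline{\Om_\ell}$, we have $D(\Om_\ell)\ge(1+c\ell)D(\Om)$ for some $c>0$. It is thus enough to prove that, for each $\eta>0$,
\begin{equation}\label{goal}
\sigma_k(\Om_\ell)\ge1-\eta\ell\quad\text{for small }\ell .
\end{equation}

{\bf Step 1.} We estimate the new boundary term. The change of variable $z=x_d-g(x')$ is bi-Lipschitz, and it maps the spike to the truncated cone $A=\{0<z<h(x')\}$. Let $\Sigma_0$ be the base of $A$ and $\Sigma$ the rest of its boundary. The field $X=(x'/\ep,1)$ satisfies $|X|\le3$ in $A$, and $X\cdot n\ge1/\sqrt2$ on $\Sigma$ as soon as $\ep\le\ell$. Applying the divergence theorem to $u^2X$, and then integrating along vertical segments, we get
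\begin{align*}
\int_\Sigma u^2&\le C\Big(\int_{\Sigma_0}u^2+\frac1\ep\int_Au^2+\ep\int_A|\nabla u|^2\Big)\\
&\le\frac{C\ell}{\ep}\int_{\Sigma_0}u^2+C\Big(\frac{\ell^2}{\ep}+\ep\Big)\int_A|\nabla u|^2 ,
\end{align*}
with $C$ independent of $K$. The trace inequality in $\{|x'|<2\ep,\ -\ep<z<0\}$ gives $\int_{\Sigma_0}u^2\le C\ep R_\ell(u)$, where
\[
R_\ell(u)=\int_{\Om\cap B_{C\ep}(0)}\Big(|\nabla u|^2+\frac{u^2}{|x|^2}\Big).
\]
We fix $K$ large. For small $\ell$ we obtain
\begin{equation}\label{sp}
\int_{\p^*\Om_\ell}u^2\le\int_{\p^*\Om}u^2+\int_{\Om_\ell\setminus\Om}|\nabla u|^2+C\ell R_\ell(u).
\end{equation}
Since $d\ge3$, Hardy's inequality shows that $R_\ell(u)$ is bounded, uniformly in $\ell$, by a multiple of the squared $H^1$ norm of $u$ in any fixed neighbourhood of $0$ in $\Om$. It also shows that $R_\ell(u)\to0$ for each fixed $u\in H^1(\Om\cap\mathcal C)$.

{\bf Step 2.} Put $\|u\|^2=\int_\Om|\nabla u|^2+\int_{\p^*\Om}u^2$. This seminorm controls the norm of $H^1(\Om\cap\mathcal C)$. Let $S$ be a maximal negative space of $Q=Q_\Om$, and let $S^\perp$ be its $Q$-orthogonal complement, which has codimension at most $k$. The projection onto $S^\perp$ along $S$ is bounded for $\|\cdot\|$, and $Q\ge0$ on $S^\perp$. So the Cauchy--Schwarz inequality gives
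\begin{equation}\label{cs}
|Q(u,\phi)|\le C\,Q(u)^{1/2}\|\phi\|\qquad\text{for $u\in S^\perp$ and all $\phi$.}
\end{equation}
Suppose that \eqref{goal} fails along a sequence $\ell\to0$. By \eqref{minmax} and \eqref{sp}, there are $u_\ell\in S^\perp$ with
\[
Q(u_\ell)+\eta\ell\int_{\p^*\Om}u_\ell^2<C\ell R_\ell(u_\ell).
\]
We may normalize $\|u_\ell\|=1$. Then $0\le Q(u_\ell)\le C\ell$, hence $\int_{\p^*\Om}u_\ell^2\to\frac12$ and $\liminf R_\ell(u_\ell)>0$.

A subsequence of $(u_\ell)$ converges strongly in $L^2(\Om\cap\mathcal C)$ and in $L^2(\p\Om\cap\mathcal C)$. Let $\chi$ be a cut-off function supported in $\mathcal C$ and equal to $1$ near $0$. Apply \eqref{cs} to $u_\ell$ and to $u_{\ell'}$, with $\phi=\chi^2(u_\ell-u_{\ell'})$, and subtract. We get $\int_\Om\chi^2|\nabla(u_\ell-u_{\ell'})|^2\to0$. So $(u_\ell)$ converges strongly in $H^1$ near $0$, and therefore $R_\ell(u_\ell)\to0$. This is a contradiction.
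\end{proof}

\subsection{Multiplicity and corners}

\begin{theorem}\label{mult}
Let $d=2$, let $\Om$ be a solution of \eqref{pb}, and let $\sigma=\sigma_k(\Om)$.
\begin{enumerate}
\item[(i)] The diameter is attained by exactly one pair $\{a,b\}$. The two arcs of $\p\Om$ joining $a$ and $b$ are $C^1$ up to their ends. At each of these points they form an interior angle in $(0,\pi)$, which is bisected by the segment $[a,b]$.
\item[(ii)] There is a vector $U$ of eigenfunctions for $\sigma$ which vanishes nowhere on $\p\Om$ and satisfies
\[
|U_\tau|^2-\sigma^2|U|^2=\sigma H|U|^2\quad\text{on }\p\Om\setminus\{a,b\},
\]
where $H$ is the curvature. In particular, $H\ge-\sigma$.
\item[(iii)] We have $\sigma_{k-1}(\Om)<\sigma_k(\Om)=\sigma_{k+1}(\Om)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\sigma=1$. Let $\{a,b\}$ be any pair realizing the diameter, and take $U$ from Proposition \ref{EL}. By \eqref{el}, $|U|^2\tau$ is absolutely continuous on each of the two arcs, up to their ends.

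Let $I$ be a connected component of the nonempty open set $\{U\ne0\}\setminus\{a,b\}$ of $\p\Om$. On $I$ we can write $\tau=e^{i\theta}$ with $\theta$ locally absolutely continuous. The normal component of \eqref{el} gives
\begin{equation}\label{theta}
H=\theta'=\frac{|U_\tau|^2}{|U|^2}-1\quad\text{almost everywhere on }I .
\end{equation}
The boundary is covered by finitely many Lipschitz graphs, and along each of them $\theta$ oscillates by less than $\pi$. Hence $\theta$ is bounded on $I$, and \eqref{theta} gives
\[
\int_I\Big(\frac{d}{ds}\log|U|\Big)^2\le\int_I\frac{|U_\tau|^2}{|U|^2}<\infty .
\]
So $\log|U|$ is bounded on $I$, and $U$ does not vanish at the ends of $I$. These ends must therefore be $a$ and $b$. By continuity, $U$ is not identically zero on the other arc, and the same argument applies there. Thus $U$ vanishes nowhere on $\p\Om$. This proves (ii), with the equation holding almost everywhere (and everywhere, by Theorem \ref{analytic} below). It also shows that $\tau$ is continuous on each arc up to its ends.

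The Dirac masses in \eqref{el} give
\[
\tau(a^+)-\tau(a^-)=\frac{e}{|U(a)|^2},\qquad \tau(b^+)-\tau(b^-)=-\frac{e}{|U(b)|^2}.
\]
So the half-tangents $\tau(a^+)$ and $-\tau(a^-)$ are symmetric with respect to $e$, and each makes an acute angle with it. They are distinct because $\Om$ is Lipschitz. As $\Om\subset\{(x-a)\cdot e>0\}$, the interior angle at $a$ lies in $(0,\pi)$. The same holds at $b$. Thus $\{a,b\}$ is exactly the set of corners of $\Om$. Since the pair was arbitrary, it is unique, and (i) is proved.

Finally, suppose that $\mathcal E$ is spanned by a single function $u$. By (ii), $u$ does not vanish on the connected set $\p\Om$. This contradicts $\int_{\p\Om}u=0$. Hence $\dim\mathcal E\ge2$, and (iii) follows from Lemma \ref{gap}.
\end{proof}

\subsection{Analyticity}

\begin{theorem}\label{analytic}
The two open arcs of Theorem \ref{mult} are real analytic.
\end{theorem}

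\begin{proof}
We keep $\sigma=1$. Since $\Om$ is simply connected, $U=\operatorname{Re}F$ for a holomorphic map $F:\Om\to\mathbb C^m$. We extend the scalar product bilinearly to $\mathbb C^m$, and we let $\Psi$ be a primitive of $-iF'\cdot F'$.

The derivatives $F'$ and $\Psi'$ have nontangential limits almost everywhere and integrable nontangential maximal functions. Applying dominated convergence on vertical translates of the local graphs of $\p\Om$, we see that $F$ and $\Psi$ extend continuously to $\overline\Om$. They are absolutely continuous on $\p\Om$, with
\begin{align*}
\frac{dF}{ds}&=F'\tau=U_\tau+iU,\\
\frac{d\Psi}{ds}&=-i(F'\tau)\cdot(F'\tau)\,\bar\tau=\big(2U\cdot U_\tau-i(|U_\tau|^2-|U|^2)\big)\bar\tau .
\end{align*}
On each open arc, the last expression is the complex conjugate of the right-hand side of \eqref{el}. Fix a point $x_0$ of one of the open arcs. After adding a constant to $\Psi$, we have $\Psi=|U|^2\bar\tau$ on this arc.

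Let $Z$ be the primitive of $\Psi$ with $Z(x_0)=0$. Near $x_0$ it is $C^1$ up to the boundary, $Z'\ne0$, and $dZ/ds=|U|^2>0$ along the arc. So $Z$ maps a neighbourhood of $x_0$ in $\overline\Om$ diffeomorphically onto a closed upper half-disk centred at $0$. Let $f$ be its inverse. From now on we regard $F$, $U$ and $\Psi$ as functions of $\zeta=Z(z)$. We have $f'=1/\Psi$, and hence
\begin{equation}\label{ff}
\frac{f''}{f'}=i\,\frac{dF}{d\zeta}\cdot\frac{dF}{d\zeta}.
\end{equation}
On the real axis, $Y=\operatorname{Im}F$ satisfies $dY/d\zeta=U/|U|^2$ with $U=F-iY$. In other words,
\begin{equation}\label{ode}
\frac{dY}{d\zeta}=\frac{F-iY}{(F-iY)\cdot(F-iY)} .
\end{equation}

We conclude by the reflection method of Lewy \cite{Le}. Regard $F$ as given, and \eqref{ode} as a differential equation for $Y$. Its denominator does not vanish near the initial point, because $U(x_0)\ne0$. On a smaller closed half-disk, Picard iteration gives a solution $\widehat Y$ with $\widehat Y(0)=Y(0)$ which is continuous, and holomorphic in the interior. By uniqueness, $\widehat Y=Y$ on the real segment. So $\widehat Y$ and $F-i\widehat Y$ are both real on this segment, and they extend holomorphically across it by Schwarz reflection. Hence $F$ extends too. By \eqref{ff}, so does $\log f'$. Thus $f$ is holomorphic near $0$ with $f'(0)\neq0$, and it parametrizes $\p\Om$ near $x_0$.
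\end{proof}

\section{Numerical evidence and open questions}\label{secnum}

The computations of \cite[Section 4]{ABHN} without the convexity constraint give the approximate values $2.136$, $4.929$ and $7.761$ for $k=1,2,3$ in the plane. These values agree with the strict inequality of Remark \ref{strict}. The computed shapes are nondegenerate, have a multiple eigenvalue, and reach their diameter at only two points. Theorems \ref{exist}, \ref{lip} and \ref{mult} establish these properties for every $k$ and every maximizer.

Our results are less complete when $d\ge3$. We have not proved that a maximizer in $\A_d$ is connected (only its closure is known to be), that it is smooth away from the ends of its diameters, or that its eigenvalue is multiple. We also do not know whether $M_k$ equals the unattained supremum over Lipschitz domains. Finally, the proof of Theorem \ref{mult} uses deformations that need not preserve convexity, so it does not settle the multiplicity question for the convex problem of \cite{ABHN}.

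\end{document}
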